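\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Chern--Simons--Antoniadis--Savvidy forms for extended and higher-dimensional supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Chern--Simons--Antoniadis--Savvidy (ChSAS) form whose higher gauge field is decomposed into 1-forms has been used to obtain $N=1$, $D=4$ supergravity in a limit. We first obtain this theory with no limit, from a fully invariant tensor of the Maxwell superalgebra. We then prove that, in any dimension $D\geq4$, every generally covariant Lagrangian that is rational in the fields and their derivatives arises from a decomposed ChSAS form of a finite-dimensional Lie superalgebra. Where a rank condition on the gauge fields and curvatures holds, an invertible local change of fields turns the ChSAS action into the given action, plus auxiliary fields and a decoupled abelian BF term. The result covers $N=2$ and $N=8$ supergravity in four dimensions, type IIA supergravity and eleven-dimensional supergravity.
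\end{abstract}

\maketitle

\section{Introduction}

Antoniadis and Savvidy \cite{sav,as} found metric-independent invariants $\langle F^{n}H\rangle$ that contain the curvature $H$ of a higher gauge field $B$. Their secondary forms are the Chern--Simons--Antoniadis--Savvidy (ChSAS) forms. In Ref.~\cite{ims} a gravity action was obtained from them by writing $B$ as a polynomial in the 1-form gauge fields, following the decomposition of free differential algebras (FDA) of D'Auria and Fr\'e \cite{df}. Izaurieta, Salgado and Salgado \cite{iss} applied this to the Maxwell superalgebra. They recovered $N=1$, $D=4$ supergravity, up to numerical coefficients, when a length parameter is small.

The formalism has since been extended to more general FDAs and higher algebras \cite{ss,song}. The closest results on supergravity come from actions of MacDowell--Mansouri type. Pure $N=1$ supergravity is bilinear in the Maxwell curvatures, with a pairing that is invariant only under a subalgebra \cite{ai,cr,crr}. The $N=2$ actions of Refs.~\cite{ad,advz} need 0-forms or a Hodge dual. In higher dimensions, the Chern--Simons and Born--Infeld actions for Maxwell-type algebras of Refs.~\cite{imprs,cprs} give general relativity after a limit is taken and the extra gauge fields are set to zero by hand. We know of no ChSAS form for an extended or higher-dimensional standard supergravity.

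Here we remove the limit and the restrictions to $N=1$ and $D=4$. Our main results, Theorems 2 and 3, give a decomposed ChSAS form for every rational generally covariant Lagrangian in $D\geq4$. The action contains finitely many 1-forms and no other field, and it involves no Hodge dual. The extra Maxwell-type fields are removed by the field equations of other components of the same connection. The difficulty is to do this compatibly with the FDA, which forces every flat connection to be a solution.

General gauge theories are also known to admit first-order formulations of AKSZ type \cite{bg,ag,dgg}. In general those use infinitely many fields, or targets that include 0-forms. In our case the data are a Lie superalgebra, an invariant tensor and a solution of the FDA.

Section II fixes the definitions and shows what they exclude. Section III treats the Maxwell superalgebra. Section IV contains the general construction, and Section V applies it to supergravity. Section VI discusses the scope of the result.

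\section{Chern--Simons--Antoniadis--Savvidy forms in $(2n+p)$ dimensions}

Wedge products are understood, and $\simeq$ means equality up to an exact form. Signs follow the total parity, which is the form degree plus the Grassmann parity. Bundles are trivial, as is usual for Chern--Simons forms. Rank conditions refer to the numerical parts of Grassmann-valued fields.

Let $\mathfrak{g}$ be a finite-dimensional Lie superalgebra with an invariant graded-symmetric tensor $\langle\cdots\rangle$ of rank $n+1$. Let $A$ be a $\mathfrak{g}$-valued 1-form and $B$ a $\mathfrak{g}$-valued $p$-form, where $n\geq1$ and $p\geq2$. Their curvatures are
\begin{equation}
F=\dd A+A^{2},\qquad H=\DD B=\dd B+[A,B].
\end{equation}
Invariance and the Bianchi identity give $\langle F^{n}H\rangle=\dd\langle F^{n}B\rangle$. Up to an exact form, the ChSAS Lagrangian in $D=2n+p$ dimensions is therefore
\begin{equation}
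\mathcal{L}_{\mathrm{ChSAS}}=\langle F^{n}B\rangle. \label{chsas}
\end{equation}
The case $p=2$ is the one used in Refs.~\cite{ims,iss}. The case $p=3$ is the odd-dimensional series of Ref.~\cite{as}.

Regard the components of $A$ and $F$ as free generators. Let $W^{i,j}(\mathfrak{g})$ be the space of polynomials of degree $i$ in $A$ and degree $j$ in $F$. Define an odd derivation $s:W^{i,j}\to W^{i+1,j}$ by
\begin{equation}
sA=-A^{2},\qquad sF=[F,A].
\end{equation}
It satisfies $s^{2}=0$. On polynomials in $A$ it is the exterior derivative computed with the Maurer--Cartan equations. A decomposition of $B$ into 1-forms is thus an element $B(A)\in W^{p,0}\otimes\mathfrak{g}$ such that
\begin{equation}
sB+[A,B]=0. \label{fda}
\end{equation}
This says that the FDA equation $H=0$ follows from $F=0$. When (\ref{fda}) holds, we call (\ref{chsas}) a \emph{composite ChSAS Lagrangian of type} $(n,p)$.

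\begin{proposition}
Let $\mathcal{L}$ be a composite ChSAS Lagrangian of type $(n,p)$.

(a) Its Euler--Lagrange forms $\mathcal{E}$ belong to $W^{p-1,n}$. In particular, all flat connections are solutions.

(b) If $n\geq2$, then $\mathcal{L}$ cannot equal, up to an exact form, the first-order Einstein--Hilbert Lagrangian of a vielbein $e$ and a spin connection $\omega$ that are components of $A$.

(c) If the action is invariant under all gauge transformations $\delta A=\DD\varepsilon$, then $\mathcal{E}$ vanishes identically.
\end{proposition}

\begin{proof}
By (\ref{fda}), the components of $H$ lie in $W^{p-1,1}$. Part (a) then follows from
\begin{equation}
\delta\mathcal{L}\simeq n\langle\delta A\,F^{n-1}H\rangle+\langle F^{n}\delta B\rangle. \label{var}
\end{equation}

For $n\geq2$, part (a) shows that the linearization of $\mathcal{E}$ about any flat connection is zero. A flat connection can take any value at a given point, so we may choose $e$ invertible there. The Einstein--Hilbert equation for $\omega$ then has a nonzero linearization, with derivative term $\epsilon_{abc_{1}\cdots c_{D-2}}\dd\delta e^{c_{1}}e^{c_{2}}\cdots e^{c_{D-2}}$. This proves (b).

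Under the hypothesis of (c), $\mathcal{E}$ transforms covariantly. Take $\varepsilon$ to vanish at a point. At that point $\delta\mathcal{E}=0$ and $\delta F=0$, while $\delta A=\dd\varepsilon$ is arbitrary. Hence $\mathcal{E}$ is independent of $A$ at fixed $F$. Since it is homogeneous of degree $p-1\geq1$ in $A$, it vanishes.
\end{proof}

By (c), the decomposition of $B$ always breaks part of the gauge symmetry of a nontrivial action. The quasi-invariance under the whole superalgebra stated in the conclusions of Ref.~\cite{iss} therefore cannot be required. By (b), a general result must allow for auxiliary fields.

We say that a Lagrangian $\mathcal{L}'$ \emph{reduces to} $\mathcal{L}$ on an open set of field values if an invertible change of fields, local in both directions, gives
\begin{equation}
\mathcal{L}'\simeq\mathcal{L}+\sum_{I}\rho_{I}\,y^{I} \label{reduce}
\end{equation}
on that set. Here $\rho_{I}$ and $y^{I}$ are independent fields that do not occur in $\mathcal{L}$. Their equations are $\rho_{I}=y^{I}=0$. Fields that are absent from the right-hand side can be shifted arbitrarily and are pure gauge. Modulo these shifts the two theories have the same solutions, and every local symmetry of $\mathcal{L}$ is a symmetry of $\mathcal{L}'$. Reductions can be composed.

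\section{Chern--Simons--Antoniadis--Savvidy form for the Maxwell superalgebra}

\subsection{The superalgebra and its invariant tensor}

The minimal Maxwell superalgebra $sM_{4}$ has generators $J_{ab},P_{a},\tilde{Z}_{ab},Z_{ab},Q_{\alpha},\Sigma_{\alpha}$, with gauge fields $\omega^{ab},e^{a},\tilde{k}^{ab},k^{ab},\psi,\xi$. The tensor used in Ref.~\cite{iss} has $\langle Q\Sigma\rangle\propto\alpha_{4}\gamma_{5}$ and no entry involving $P_{a}$. Invariance would require
\[
\langle[P_{a},Q_{\alpha}]\,Q_{\beta}\rangle=\langle P_{a}\{Q_{\alpha},Q_{\beta}\}\rangle .
\]
The left side is a nonzero multiple of $\alpha_{4}(\gamma_{a}\gamma_{5})_{\alpha\beta}$, and the right side is zero. The supergravity terms of Ref.~\cite{iss} are proportional to $\alpha_{4}$, so a different tensor is needed for them to come from a ChSAS form.

We use real gamma matrices and set the length parameter to one. Let $\gamma_{5}=\gamma_{0}\gamma_{1}\gamma_{2}\gamma_{3}$ and $\tr(\gamma_{5}\gamma_{a}\gamma_{b}\gamma_{c}\gamma_{d})=4\epsilon_{abcd}$. Let $\bar{\psi}=\psi^{T}C$, with $C^{T}=-C$ and $\gamma_{a}^{T}C=-C\gamma_{a}$. Write $e=\frac12e^{a}\gamma_{a}$ and $\omega=\frac14\omega^{ab}\gamma_{ab}$, and treat $k$ and $\tilde{k}$ like $\omega$. Subscripts 1 and 2 denote the parts of a matrix along $\gamma_{a}$ and $\gamma_{ab}$. The curvatures of $sM_{4}$ are
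\begin{align}
R&=\dd\omega+\omega^{2}, & T&=\DD_{\omega}e+(\psi\bar{\psi})_{1},\nonumber\\
\tilde{f}&=\DD_{\omega}\tilde{k}+(\psi\bar{\psi})_{2}, & f&=\DD_{\omega}k+e^{2}+\tilde{k}^{2}+(\psi\bar{\xi}+\xi\bar{\psi})_{2},\label{maxwell}\\
\Psi&=\DD_{\omega}\psi, & \Xi&=\DD_{\omega}\xi+(e+\tilde{k})\psi .\nonumber
\end{align}

They are an expansion \cite{cr} of the $\mathfrak{osp}(1|4)$ curvatures $G=\dd M+M^{2}+\zeta\bar{\zeta}$ and $\Upsilon=\dd\zeta+M\zeta$. One puts
\[
M=\omega+\lambda^{2}(e+\tilde{k})+\lambda^{4}k,\qquad \zeta=\lambda\psi+\lambda^{3}\xi,
\]
and discards the orders above $\lambda^{4}$ and the $\gamma_{a}$ part at order $\lambda^{4}$. The Bianchi identities
\begin{equation}
\dd G=[G,M]+\Upsilon\bar{\zeta}+\zeta\bar{\Upsilon},\qquad \dd\Upsilon=G\zeta-M\Upsilon \label{osp}
\end{equation}
give $\dd\tr G^{2}=4\bar{\zeta}G\Upsilon$ and $\dd(\bar{\Upsilon}\Upsilon)=-2\bar{\zeta}G\Upsilon$. Hence $\tr G^{2}+2\bar{\Upsilon}\Upsilon$ is closed, that is, invariant. Its $\lambda^{4}$ coefficient does not involve the discarded terms. It defines a nondegenerate invariant tensor of $sM_{4}$,
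\begin{equation}
\langle FF\rangle=\tr(2Rf+T^{2}+\tilde{f}^{2})+4\bar{\Psi}\Xi . \label{tensor}
\end{equation}

\subsection{The ChSAS form}

Let $B$ have only components $\beta$ along $Z_{ab}$ and $\chi$ along $\Sigma_{\alpha}$, given by
\begin{equation}
\beta=\gamma_{5}e^{2},\qquad \chi=c\,\gamma_{5}e\psi . \label{ansatz}
\end{equation}
These are two terms of the ansatz of Ref.~\cite{iss}, with $\gamma_{5}$ moved from the tensor into $B$.

\begin{theorem}
The 2-form (\ref{ansatz}) satisfies (\ref{fda}) if and only if $c=1$. With the tensor (\ref{tensor}), the composite ChSAS Lagrangian is then
\begin{equation}
\langle FB\rangle=\tfrac14\epsilon_{abcd}R^{ab}e^{c}e^{d}+\bar{\Psi}\gamma_{5}\gamma_{a}e^{a}\psi , \label{n1}
\end{equation}
the first-order Lagrangian of $N=1$ supergravity \cite{dz}.
\end{theorem}

\begin{proof}
The adjoint covariant derivative can be read from (\ref{osp}). The only components of $H$ are
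\[
H_{Z}=\DD_{\omega}\beta-(\chi\bar{\psi}+\psi\bar{\chi})_{2},\qquad H_{\Sigma}=\DD_{\omega}\chi .
\]
Put $v=(\psi\bar{\psi})_{1}=\frac14\gamma_{a}\,\bar{\psi}\gamma^{a}\psi$. The four-dimensional Fierz identity is $v\psi=0$. Since $\bar{\chi}=-c\,\bar{\psi}e\gamma_{5}$, we have $(\chi\bar{\psi}+\psi\bar{\chi})_{2}=c\,\gamma_{5}[e,v]$. Using $\DD_{\omega}e=T-v$, we find
\[
H_{Z}=\gamma_{5}[T,e]+(1-c)\gamma_{5}[e,v],\qquad H_{\Sigma}=c\,\gamma_{5}(T\psi-e\Psi).
\]
These vanish at $F=0$ exactly when $c=1$. Finally, $\langle FB\rangle=\tr(R\beta)+2\bar{\Psi}\chi$, which is (\ref{n1}).
\end{proof}

By (\ref{var}), the equation for $\omega$ is $H_{Z}=0$, which gives $T=0$ for invertible $e$. Fixing the coefficient by a cocycle condition is the mechanism of Ref.~\cite{dfr}, and the Lagrangian agrees up to boundary terms with those of Refs.~\cite{ai,cr}. The argument works because the $N=1$ field equations are linear in the curvatures (\ref{maxwell}). The next section requires no such property.

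\section{Chern--Simons--Antoniadis--Savvidy forms for polynomial Lagrangians}

The Maxwell curvature $f=\DD_{\omega}k+e^{2}+\cdots$ turns a product of 1-forms into a curvature when $k=0$. We introduce such a field for every product. A Lagrange multiplier that imposed $k=0$ directly would violate Proposition 1(a). Instead we impose equations of the form $k\,\Omega+\cdots=0$, where $\Omega$ is another curvature. They hold on all flat connections, and they force $k=0$ when the components of $\Omega$ span the 2-forms.

\subsection{Two lemmas on multipliers}

The first lemma says when multipliers can be made part of the connection. It uses semidirect sums with dual modules, as is familiar from BF theory. A dot denotes the action on a module.

\begin{lemma}
Let $\mathfrak{h}$ be a Lie superalgebra and $E$ an $\mathfrak{h}$-module, both finite-dimensional. Let $L_{1}\in W^{p,n}(\mathfrak{h})$ and $\mathcal{C}\in W^{p-1,n}(\mathfrak{h})\otimes E$ be Grassmann even, with
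\begin{equation}
sL_{1}=0,\qquad s\mathcal{C}+A\cdot\mathcal{C}=0. \label{closed}
\end{equation}
Let $U$ be an $E^{*}$-valued 1-form. Then $L_{1}+(U,\mathcal{C})$ is a composite ChSAS Lagrangian of type $(n,p)$ for
\begin{equation}
\mathfrak{g}=\mathfrak{k}\ltimes S^{n}\mathfrak{k}^{*},\qquad \mathfrak{k}=\mathfrak{h}\ltimes E^{*}. \label{g}
\end{equation}
If $\mathfrak{h}$ is nilpotent and acts nilpotently on $E$, then $\mathfrak{g}$ is nilpotent.
\end{lemma}

\begin{proof}
The $\mathfrak{k}$-connection is $A_{\mathfrak{k}}=A+U$, and $sU+A\cdot U=0$. The pairing of $E^{*}$ with $E$ is invariant, so $L=L_{1}+(U,\mathcal{C})$ satisfies $sL=0$.

Since $L\in W^{p,n}(\mathfrak{k})$, we can write $L=B(F_{\mathfrak{k}})$. Here $B$ has degree $p$ in $A_{\mathfrak{k}}$ and takes values in $S^{n}\mathfrak{k}^{*}$, the polynomials of degree $n$ on $\mathfrak{k}$. From $sF_{\mathfrak{k}}+[A_{\mathfrak{k}},F_{\mathfrak{k}}]=0$ we get
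\[
0=sL=(sB+A_{\mathfrak{k}}\cdot B)(F_{\mathfrak{k}}).
\]
The components of $F_{\mathfrak{k}}$ are free generators, so $sB+A_{\mathfrak{k}}\cdot B=0$. As $S^{n}\mathfrak{k}^{*}$ is an abelian ideal of $\mathfrak{g}$, this is (\ref{fda}).

For an even Grassmann-valued element $(X,\pi)$ of $\mathfrak{g}$, define $I(X,\pi)=(n+1)\pi(X)$. This polynomial is invariant under $\mathfrak{k}$. Under $\pi'\in S^{n}\mathfrak{k}^{*}$ it changes by a multiple of $(X\cdot\pi')(X)$, which vanishes because $[X,X]=0$. The polarization of $I$ is therefore an invariant tensor of rank $n+1$. It gives $\langle F^{n}B\rangle=B(F_{\mathfrak{k}})=L$.

The semidirect sum of a nilpotent algebra with a module on which it acts nilpotently is nilpotent. Applying this twice proves the last statement.
\end{proof}

The second lemma is a form of the usual elimination of auxiliary fields. It allows redundant constraints.

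\begin{lemma}
Let $L=L_{1}+\sum_{j=0}^{m}(U_{j},C_{j})+(U',C')$, where the fields $U_{j}$ and $U'$ occur only as shown. Suppose that, for some vector-valued forms $\eta_{0},\dots,\eta_{m}$,
\begin{equation}
C_{j}=\Delta_{j}\eta_{j}+\sum_{i<j}\Lambda_{ji}\eta_{i},\qquad C'=\sum_{i}\Lambda'_{i}\eta_{i},\qquad L_{1}=L_{0}+\sum_{i}\Lambda''_{i}\eta_{i}. \label{tri}
\end{equation}
Here the $\Lambda$ are linear differential operators and the $\Delta_{j}$ are pointwise injective linear maps. Their coefficients, like the $\eta_{j}$, are smooth local functions of the remaining fields. Then an invertible local change of the multipliers gives
\[
L\simeq L_{0}+\sum_{j}(\rho_{j},\eta_{j}),
\]
where the $\rho_{j}$ are unconstrained fields and the other multipliers are absent.
\end{lemma}

\begin{proof}
Integration by parts gives this formula with
\begin{equation}
\rho_{j}=\Delta_{j}^{\dagger}U_{j}+\sum_{i>j}\Lambda_{ij}^{\dagger}U_{i}+(\Lambda'_{j})^{\dagger}U'+(\Lambda''_{j})^{\dagger}1 , \label{rho}
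\end{equation}
where $\dagger$ is the formal adjoint. Each $\Delta_{j}^{\dagger}$ is pointwise onto, so its kernel has constant rank. Let $V_{j}$ be a smooth pointwise projection of $U_{j}$ onto this kernel. Then $U_{j}$ is determined algebraically by $\Delta_{j}^{\dagger}U_{j}$ and $V_{j}$. Solving (\ref{rho}) for $j=m,m-1,\dots,0$ gives a local inverse of the map $(U_{j},U')\mapsto(\rho_{j},V_{j},U')$.
\end{proof}

\subsection{The superalgebra}

Let $\varphi^{\alpha}$ be finitely many bosonic or fermionic 1-forms. Add bosonic 1-forms $\theta^{\mu}$, with $\mu=1,\dots,r$ and $r\geq D$. To $\varphi^{\alpha}$ associate a letter $x_{\alpha}$ of the same Grassmann parity and of weight 2. To $\theta^{\mu}$ associate an even letter $t_{\mu}$ of weight 1.

Let $\mathcal{R}$ be the associative superalgebra generated by these letters with the relations $t_{\mu}x_{\alpha}=0$. A basis is formed by the nonempty words
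\[
w=x_{\alpha_{1}}\cdots x_{\alpha_{j}}t_{\mu_{1}}\cdots t_{\mu_{k}} .
\]
Such a word has type $x^{j}t^{k}$, length $|w|=j+k$ and weight $2j+k$. Let $\mathcal{R}_{m}$ be the quotient of $\mathcal{R}$ by the words of weight greater than $m$. We take $\mathfrak{h}=\mathcal{R}_{5}$, with the graded commutator. This is a finite-dimensional nilpotent Lie superalgebra. Connections with values in word algebras go back to Chen \cite{chen}, and the relation between Maxwell algebras and free algebras is described in Ref.~\cite{gk}.

Write the connection as
\[
A=\sum_{w}A^{w}w=a+y,\qquad a=\varphi^{\alpha}x_{\alpha}+\theta^{\mu}t_{\mu},
\]
so that $y$ contains the words of length at least two. Then $sa=0$ and
\begin{equation}
F^{w}=\dd A^{w}+\sum_{uv=w}\pm A^{u}A^{v}. \label{Fw}
\end{equation}
The signs depend only on the parities of the letters, and they are positive for words in the $t_{\mu}$ alone. Two sets of curvatures have a special role:
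\begin{equation}
\tau^{\mu}=F^{t_{\mu}}=\dd\theta^{\mu},\qquad \Omega^{\mu\nu}=F^{t_{\mu}t_{\nu}}=\dd A^{t_{\mu}t_{\nu}}+\theta^{\mu}\theta^{\nu}.
\end{equation}
We work on the open set
\begin{equation}
\mathcal{O}:\quad\text{at each point, the $\theta^{\mu}$ span the 1-forms and the $\Omega^{\mu\nu}$ span the 2-forms.} \label{O}
\end{equation}
When $y=0$, the second condition follows from the first.

The forms to be constrained are $\tau$ and the $A^{w}$ of length at least two and weight at most four. We group them by type, in the following order:
\begin{equation}
(\eta_{0},\eta_{1},\dots,\eta_{6})=\big(\tau,\ A^{t^{2}},\ A^{t^{3}},\ A^{xt},\ A^{t^{4}},\ A^{xt^{2}},\ A^{x^{2}}\big). \label{eta}
\end{equation}

\subsection{The constraints}

Use the basis of words to regard $A$ and $F$ as forms with values in $\mathcal{R}_{6}$. Let a subscript $\geq l$ denote the part of length at least $l$. Define the 3-forms
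\begin{equation}
K=[F,y]_{\geq4}\in\mathcal{R}_{6},\qquad K'=(sF)_{\geq3}\in\mathcal{R}_{5},\qquad K_{0}^{\mu\nu}=\theta^{\mu}\tau^{\nu}. \label{K}
\end{equation}
All their components lie in $W^{1,1}(\mathfrak{h})$.

\begin{lemma}
The triple $\mathcal{K}=(K,K',K_{0})$ takes values in a finite-dimensional module $E_{0}$, on which $\mathfrak{h}$ acts nilpotently, such that $s\mathcal{K}+A\cdot\mathcal{K}=0$.
\end{lemma}

\begin{proof}
We have $sK'=0$ because $s^{2}=0$, and $sK_{0}=0$ because $s\theta=s\tau=0$. A product in $\mathcal{R}_{6}$ depends only on the parts of its factors of weight at most five. Hence, in $\mathcal{R}_{6}$,
\[
s[F,A]=[[F,A],A]-[F,A^{2}]=0 .
\]
It follows that $s[F,y]=-s[F,a]=-[a,sF]$. The part of length at least four is
\begin{equation}
sK+[a,K']=0 .
\end{equation}

Let $E_{0}=(\mathcal{R}_{6})_{\geq4}\oplus(\mathcal{R}_{5})_{\geq3}\oplus\mathbb{R}^{r^{2}}$. For $X\in\mathfrak{h}$ with one-letter part $X_{1}$, define
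\[
X\cdot(z,z',z_{0})=([X_{1},z'],0,0).
\]
The product of two such operators is zero, and $[X,X']_{1}=0$. So this is a nilpotent representation, and it has the required property.
\end{proof}

For $j=1,\dots,6$, let $K_{j}$ be the collection of components $K^{wt_{\mu}t_{\nu}}$, where $w$ has the type of $\eta_{j}$ in (\ref{eta}). These are all the components of $K$.

\begin{lemma}
On $\mathcal{O}$ one has
\[
K_{j}=\Delta_{j}\eta_{j}+\sum_{i<j}\Lambda_{ji}\eta_{i}\quad(j=0,\dots,6),\qquad K'=\sum_{i}\Lambda'_{i}\eta_{i},
\]
with every $\Delta_{j}$ pointwise injective.
\end{lemma}

\begin{proof}
The Bianchi identity gives $K'=\dd(A^{2})_{\geq3}$. In each term $A^{u}A^{v}$ of $(A^{2})_{\geq3}$, both words have weight at most four, and one of them has length at least two. This proves the statement about $K'$.

The map $\Delta_{0}:\tau^{\nu}\mapsto\theta^{\mu}\tau^{\nu}$ is injective, since a 2-form whose product with every 1-form vanishes is zero.

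The remaining constraints are
\begin{equation}
K^{wt_{\mu}t_{\nu}}=\sum_{\substack{uv=wt_{\mu}t_{\nu}\\ |v|\geq2}}\pm F^{u}A^{v}-\sum_{\substack{uv=wt_{\mu}t_{\nu}\\ |u|\geq2}}\pm A^{u}F^{v}.
\end{equation}
We sort the terms by the weight of the curvature factor.

(i) If this weight is one, the curvature is $\tau=\eta_{0}$. The gauge fields of weight five occur only in such terms, and we include them in the coefficients of $\Lambda_{j0}$.

(ii) If this weight is at least three, the gauge field has smaller weight than $w$. It then comes earlier in (\ref{eta}).

(iii) If this weight is two, the second sum gives $-A^{w}\Omega^{\mu\nu}$. When $w$ begins with $x_{\alpha}$, the first sum gives $\pm F^{x_{\alpha}}A^{v}$. The word $v$ has the weight of $w$ and one $x$ fewer, so it also comes earlier. When $w$ contains no $x$, the first sum gives a second term of the same type as $w$.

Thus, if $w$ contains an $x$, then $\Delta_{j}$ is the map $A^{w}\mapsto-A^{w}\Omega^{\mu\nu}$. It is injective because the $\Omega^{\mu\nu}$ span the 2-forms.

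If $w$ has type $t^{k}$, with $k=2,3,4$, an element $Y$ of the kernel of $\Delta_{j}$ is a collection of 1-forms such that
\begin{equation}
Y^{\mu_{1}\cdots\mu_{k}}\Omega^{\mu\nu}=\Omega^{\mu_{1}\mu_{2}}Y^{\mu_{3}\cdots\mu_{k}\mu\nu}. \label{ker}
\end{equation}
Work at a point. Choose numbers $b_{\mu_{1}\mu_{2}}$ such that $b_{\mu_{1}\mu_{2}}\Omega^{\mu_{1}\mu_{2}}=\vartheta\vartheta'$ is a product of two 1-forms, possibly zero. Fix $\mu_{3},\dots,\mu_{k}$ and put $Y_{b}=b_{\mu_{1}\mu_{2}}Y^{\mu_{1}\cdots\mu_{k}}$.

By (\ref{ker}), the product of $Y_{b}$ with any 2-form is $\vartheta\vartheta'$ times a 1-form. The 3-forms of this kind span a space of dimension at most $D-2$. If $Y_{b}\neq0$, its products with 2-forms span a space of dimension $\frac12(D-1)(D-2)$, which is larger because $D\geq4$. Hence $Y_{b}=0$.

The map $b\mapsto b_{\mu\nu}\Omega^{\mu\nu}$ is onto, and products of 1-forms span the 2-forms. The allowed $b$ also include the kernel of this map, so they span $\mathbb{R}^{r^{2}}$. Therefore $Y=0$.
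\end{proof}

\subsection{The ChSAS form}

\begin{theorem}
Let $D=2n+p$, with $n\geq1$ and $p\geq2$. Let $L_{0}$ be a Lagrangian $D$-form that is a polynomial with constant coefficients in the 1-forms $\varphi^{\alpha}$ and in the $\dd\varphi^{\alpha}$, of degree at most $n$ in the latter. Then there is a composite ChSAS Lagrangian of type $(n,p)$, for a finite-dimensional nilpotent Lie superalgebra, that reduces on $\mathcal{O}$ to
\begin{equation}
L_{0}+\sigma_{\mu}\,\dd\theta^{\mu}. \label{result}
\end{equation}
Here the $\sigma_{\mu}$ are independent $(D-2)$-forms.
\end{theorem}

For $p=2$ the condition on the degree is no restriction, since a product of $n+1$ forms $\dd\varphi^{\alpha}$ is exact.

\begin{proof}
Each monomial of $L_{0}$ is a constant multiple of
\[
\varphi^{\alpha_{1}}\cdots\varphi^{\alpha_{p-2}}\,\varphi^{\beta}\varphi^{\gamma}\,\Pi_{0},
\]
where $\Pi_{0}$ is a product of $n$ factors of the form $\dd\varphi^{\alpha}$ or $\varphi^{\alpha}\varphi^{\alpha'}$. Let $\Pi$ be obtained by replacing these factors with $F^{x_{\alpha}}$ and $F^{x_{\alpha}x_{\alpha'}}$, respectively. We have $s\varphi=0$ and $sA^{x_{\beta}x_{\gamma}}=\mp\varphi^{\beta}\varphi^{\gamma}$. By (\ref{Fw}), for one choice of sign the form
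\begin{equation}
\pm\,s\big(\varphi^{\alpha_{1}}\cdots\varphi^{\alpha_{p-2}}A^{x_{\beta}x_{\gamma}}\,\Pi\big) \label{lift}
\end{equation}
equals the monomial plus terms that contain $\eta_{6}$ or $\dd\eta_{6}$. Let $L_{1}$ be the sum of the forms (\ref{lift}), with the coefficients of $L_{0}$. Then
\[
L_{1}\in W^{p,n}(\mathfrak{h}),\qquad sL_{1}=0,\qquad L_{1}=L_{0}+\Lambda''_{6}\eta_{6}.
\]

Next define
\begin{equation}
\mathcal{C}=\mathcal{K}\otimes F^{\otimes(n-1)}\otimes\theta^{\otimes(p-2)},\qquad E=E_{0}\otimes\mathfrak{h}^{\otimes(n-1)}\otimes(\mathbb{R}^{r})^{\otimes(p-2)},
\end{equation}
where $\mathfrak{h}$ acts trivially on $\mathbb{R}^{r}$. The components of $\mathcal{C}$ lie in $W^{p-1,n}$. The operator $s+A\cdot$ obeys the Leibniz rule. It annihilates $F$ and $\theta$, and it annihilates $\mathcal{K}$ by Lemma 3. Hence it annihilates $\mathcal{C}$. By Lemma 1,
\begin{equation}
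\langle F^{n}B\rangle=L_{1}+(U,\mathcal{C}) \label{final}
\end{equation}
is a composite ChSAS Lagrangian for the nilpotent superalgebra (\ref{g}).

Among the components of $\mathcal{C}$, let $C_{j}$ collect the products of $K_{j}$ with $n-1$ factors $\Omega$ and $p-2$ factors $\theta$. Let $C'$ collect all the others. On $\mathcal{O}$, the products $\Omega^{n-1}\theta^{p-2}$ span the $(D-4)$-forms. A 3-form whose product with every $(D-4)$-form vanishes is zero. So multiplication by these products preserves the injectivity in Lemma 4, and the hypotheses (\ref{tri}) hold.

Lemma 2, with $\sigma=\rho_{0}$, now gives
\begin{equation}
\langle F^{n}B\rangle\simeq L_{0}+\sigma_{\mu}\dd\theta^{\mu}+\sum_{j=1}^{6}(\rho_{j},\eta_{j}).
\end{equation}
The forms $\eta_{1},\dots,\eta_{6}$ are independent fields, so this has the form (\ref{reduce}). The gauge fields of weight five, those along $S^{n}\mathfrak{k}^{*}$ and the redundant multipliers are absent.
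\end{proof}

The second term of (\ref{result}) is an abelian BF Lagrangian that shares no field with $L_{0}$. Its equations are $\dd\theta^{\mu}=\dd\sigma_{\mu}=0$, so it has no local degrees of freedom.

The restriction to $\mathcal{O}$ loses no solution of $L_{0}$. For $r=2D$, Whitney's theorem gives an immersion $X$ of spacetime in $\mathbb{R}^{r}$. Any solution of $L_{0}$ then extends to a solution in $\mathcal{O}$ by taking $\theta^{\mu}=\dd X^{\mu}$, $y=0$, $\sigma=0$ and $\rho_{j}=0$.

Theorem 2 applies directly to first-order Einstein gravity in every dimension $D\geq4$, and to $N=1$, $D=4$ supergravity with a cosmological constant. The superalgebra and its invariant tensor depend only on $n$, $p$, $r$ and the numbers of bosonic and fermionic $\varphi^{\alpha}$. All couplings are contained in the decomposition $B(A)$.

\section{Extended and higher-dimensional supergravity}

These theories contain scalars, spinors, higher forms and Hodge duals. We now bring them within the scope of Theorem 2.

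Let $e^{a}$, $a=1,\dots,D$, be a vielbein, let $\partial_{a}$ be the dual frame, and put
\[
\mathrm{vol}=e^{1}\cdots e^{D},\qquad \dd e^{a}=\sum_{b<c}c^{a}{}_{bc}\,e^{b}e^{c}.
\]
Let $u_{1},\dots,u_{m}$ be bosonic or fermionic 0-forms. We call $\mathcal{L}=(P/Q)\,\mathrm{vol}$ a \emph{rational covariant Lagrangian} if $P$ and $Q$ are Grassmann-even polynomials, with constant coefficients, in the $u_{i}$, the $c^{a}{}_{bc}$ and their iterated derivatives along the $\partial_{a}$. Its domain is the set where $e$ is invertible and $Q\neq0$. Tensor and spinor fields are included through their frame components.

\begin{theorem}
Let $\mathcal{L}$ be a rational covariant Lagrangian in $D\geq4$ dimensions. Write $D=2n+p$ in any way with $n\geq1$ and $p\geq2$. Then there is a composite ChSAS Lagrangian of type $(n,p)$, for a finite-dimensional nilpotent Lie superalgebra, that reduces to $\mathcal{L}+\sigma_{\mu}\dd\theta^{\mu}$ on the intersection of $\mathcal{O}$ with the domain of $\mathcal{L}$.
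\end{theorem}

\begin{proof}
By Theorem 2, it is enough to find a polynomial Lagrangian of 1-forms, at most linear in their exterior derivatives, that reduces to $\mathcal{L}$.

\emph{Step 1: a cubic Lagrangian.} The function $P/Q$ can be computed by a finite list of assignments $u_{k}=f_{k}$, with $k=m+1,\dots,q$. Each $f_{k}$ is an affine combination of earlier variables, or one of
\[
u_{i}u_{j},\qquad \partial_{a}u_{i},\qquad c^{a}{}_{bc},\qquad 1/u_{i}\qquad(i,j<k).
\]
The only quantity that is inverted is $Q$. Let $\hat{u}_{k}$ be the value of $u_{k}$ in terms of the original fields, so that $\hat{u}_{q}=P/Q$. Put $\eta_{k}=u_{k}-\hat{u}_{k}$, which is zero for $k\leq m$.

Let $C_{k}=u_{k}-f_{k}$, except that $C_{k}=u_{k}u_{i}-1$ for the inversion. With 0-form multipliers $\lambda_{k}$, define
\begin{equation}
L'=\Big(u_{q}+\sum_{k}\lambda_{k}C_{k}\Big)\mathrm{vol}. \label{cubic}
\end{equation}
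For a product, a derivative and the inversion we have, respectively,
\[
C_{k}=\eta_{k}-\eta_{i}u_{j}-\hat{u}_{i}\eta_{j},\qquad C_{k}=\eta_{k}-\partial_{a}\eta_{i},\qquad C_{k}=Q\,\eta_{k}+u_{k}\eta_{i}.
\]
In the other two cases $C_{k}$ is $\eta_{k}$ minus a linear combination of earlier $\eta_{i}$. Also $u_{q}=P/Q+\eta_{q}$. Thus Lemma 2 applies. For $k>m$ the change $u_{k}\mapsto\eta_{k}$ is local and invertible, so $L'$ reduces to $\mathcal{L}$.

\emph{Step 2: removal of the 0-forms.} For each 0-form $u$ in (\ref{cubic}), including the $\lambda_{k}$, introduce $D$ one-forms $X_{u}^{a}$. For the constant function 1, put $X_{1}^{a}=e^{a}$. When $X_{u}^{a}=u\,e^{a}$, every term of (\ref{cubic}) is a constant multiple of one of
\begin{align}
u\,u'u''\,\mathrm{vol}&=\pm X_{u}^{1}X_{u'}^{2}X_{u''}^{3}\,e^{4}\cdots e^{D},\nonumber\\
u\,c^{a}{}_{bc}\,\mathrm{vol}&=\pm X_{u}^{f}\,\dd e^{a}\prod_{h\neq b,c,f}e^{h},\label{forms}\\
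u\,(\partial_{a}u')\,\mathrm{vol}&=\pm X_{u}^{b}\big(\dd X_{u'}^{f}\,e^{g}-(-1)^{|u'|}\dd e^{f}X_{u'}^{g}\big)\prod_{h\neq a,b,f,g}e^{h}.\nonumber
\end{align}
No index is summed, and $|u'|$ is the Grassmann parity. In the second line $b,c,f$ are distinct. In the third line $a,b,f,g$ are distinct, which is possible because $D\geq4$, and the bracket equals $\dd u'\,e^{f}e^{g}$.

Let $L''(X,e)$ be the polynomial obtained from (\ref{cubic}) by these substitutions. With 1-form multipliers $V$, set
\begin{equation}
L_{0}=L''+\sum_{u}V^{u}_{ab\,c_{1}\cdots c_{D-3}}\big(X_{u}^{a}e^{b}+X_{u}^{b}e^{a}\big)e^{c_{1}}\cdots e^{c_{D-3}} . \label{L0}
\end{equation}
This is a polynomial in 1-forms that is at most linear in their derivatives.

Decompose $X_{u}^{a}=u\,e^{a}+\tilde{X}_{u}^{a}$, where the frame components of $\tilde{X}_{u}$ are traceless. The constraints in (\ref{L0}) are linear in $\tilde{X}_{u}$ and do not involve $u$. Suppose that they vanish, so that $X^{a}e^{b}+X^{b}e^{a}=0$. The case $a=b$ makes each $X^{a}$ a multiple of $e^{a}$, and the case $a\neq b$ makes all these multiples equal. Hence $\tilde{X}=0$, and the constraint map is injective on $\tilde{X}$.

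Every term of $L''-L'$ contains $\tilde{X}$ or $\dd\tilde{X}$. Lemma 2, with $\eta=\tilde{X}$, therefore shows that $L_{0}$ reduces to $L'$, and hence to $\mathcal{L}$.
\end{proof}

\begin{corollary}
In the sense of Theorem 3, the following theories are given by composite ChSAS Lagrangians.

(a) Four-dimensional pure $N=2$ supergravity \cite{ad} and $N=8$ supergravity \cite{cj,dwn}, gauged or ungauged, by $\langle FB\rangle$ with a 2-form $B$.

(b) Ten-dimensional $N=1$ supergravity coupled to super Yang--Mills theory \cite{cm}, and type IIA supergravity \cite{cw}, by $\langle F^{4}B\rangle$ with a 2-form $B$.

(c) Eleven-dimensional supergravity \cite{cjs}, by $\langle F^{4}B\rangle$ with a 3-form $B$.
\end{corollary}

\begin{proof}
Refer all tensor indices in the cited Lagrangians to the frame. The torsion-free spin connection is linear in $c^{a}{}_{bc}$. Field strengths and covariant derivatives become polynomials in the frame components, their derivatives and $c^{a}{}_{bc}$. Hodge duals and gamma-matrix contractions have constant coefficients. This covers the theories without scalars, including their four-fermion terms.

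In ten dimensions the dilaton $\phi$ enters through integer powers of one exponential $u$ of $\phi$, and through $\partial_{a}\phi\propto u^{-1}\partial_{a}u$.

The $N=8$ scalars enter rationally through the entries of a matrix in $E_{7(7)}$ and their derivatives. Fix the local $SU(8)$ symmetry by the Iwasawa decomposition. The entries are then polynomials in 63 axions, seven exponentials of dilatons and the inverses of these exponentials. All the Lagrangians are therefore rational covariant.
\end{proof}

\section{Concluding Remarks}

We have extended the relation between ChSAS forms and supergravity proposed in Ref.~\cite{iss} from a limit that gives one theory to an off-shell equivalence for all rational covariant Lagrangians in $D\geq4$. In each case the tensor is invariant under the whole superalgebra, and $B(A)$ solves the FDA.

For $N=1$, $D=4$, the Maxwell superalgebra suffices, and neither auxiliary fields nor a rank condition are needed. The general construction has three limitations. First, its superalgebra is large and nilpotent. Local Lorentz transformations and local supersymmetry are symmetries of the action through the change of fields, and they are not realized as gauge transformations of that superalgebra. Second, a decoupled BF sector remains, which can carry global modes. Third, the equivalence is classical and holds on $\mathcal{O}$, which contains no flat connection. Proposition 1 shows that full gauge invariance is impossible for any nontrivial composite form. It also shows that, for $n\geq2$, there is no linearized dynamics about flat connections, so these must be excluded.

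Theorem 3 makes no use of supersymmetry. The existence of a composite ChSAS description therefore does not by itself single out supergravity, and any such selection must come from the choice of superalgebra, as it does in Theorem 1. It remains open whether the BF sector can be removed, and whether extended supergravities can be obtained from superalgebras in which the physical spin connection gauges a Lorentz subalgebra.

\end{document}
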